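\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Av}{Av}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\g}{\mathfrak g}
\newcommand{\alc}{\mathfrak A}
\newcommand{\cN}{\mathcal N}

\title{Flat Connections and Word Maps for Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

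\begin{document}

\begin{abstract}
Over a surface of large genus, the flat connections approximate the space of
all connections in a range of degrees that grows linearly with the genus.
For every compact connected semisimple group, we prove that this remains true
when the commutator in the surface relation is replaced by any nontrivial
word. We also prove it for random presentations with many generators and few
relators. An example shows that the corresponding theorem for large rank does
not extend.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The work of Atiyah and Bott \cite{AB} compares the flat $G$-connections on a
closed surface $\Sigma$ with the contractible space of all connections. The
unstable Yang--Mills strata have large codimension, and so the map
$$\Hom(\pi_1\Sigma,G)\to \Map_*(\Sigma,BG)$$
is highly connected. Its connectivity grows linearly with the genus, and for
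unitary groups it also grows linearly with the rank. See
Daskalopoulos--Uhlenbeck \cite{DU}, Ramras \cite{Ramras} and
Cohen--Galatius--Kitchloo \cite{CGK}. This comparison is the source of the
known homotopy groups of the moduli spaces. In degree zero it gives the count
of components obtained in \cite{Li} and \cite{HL}. It fails for
$3$-manifolds \cite{Davis}.

The space $\Hom(\pi_1\Sigma,G)$ is a fibre of a product of commutator maps.
For $G=\SU(2)$ and genus $2$, Ho, Jeffrey, Selick and Xia \cite{HJSX}
recovered the cohomology ring of the Atiyah--Bott moduli space from the fibres
of the commutator map alone. This suggests asking how much of the theory
depends on the surface. The codimension estimate comes from Riemann--Roch, and
a general presentation has neither a complex structure nor a symplectic form.
We show that the theorem in large genus is a general property of word maps,
and that the theorem in large rank is not.

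Products of words in disjoint sets of letters have been studied in connection
with Waring's problem. Larsen and Shalev \cite{LS} showed that on a simply
connected simple algebraic group their noncentral fibres are irreducible.
For compact groups, Hui, Larsen and Shalev \cite{HLS} proved surjectivity in
large rank. Avni, Glazer and Larsen \cite{AGL} proved that the image of Haar
measure on $\SU(n)$ has bounded density once the number of factors exceeds a
bound independent of~$n$. For complex representations of random groups see
\cite{KL} and the survey \cite{BG}. These results do not decide whether the
fibres in a compact group are connected.

Let $G$ be a compact connected semisimple Lie group. Let
$$\Gamma=\langle a_1,\dots,a_m\mid r_1,\dots,r_s\rangle,$$
and let $Y$ be the $2$-complex of this presentation. The relators define a map
$R:G^m\to G^s$ whose fibre over $1$ is $\Hom(\Gamma,G)$ and whose homotopy
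fibre is $\Map_*(Y,BG)$. We call a map a \emph{$d$-quasifibration} if the
inclusion of every fibre in the corresponding homotopy fibre is $d$-connected.

We prove the following.
\begin{enumerate}
\item For every $G$ and $\ell$ there is $k_0$ with this property. If
$w_1,\dots,w_k$ are nontrivial words of length at most $\ell$ in disjoint sets
of letters, then the word map of $w_1\cdots w_k$ is a
$(\lfloor k/k_0\rfloor-1)$-quasifibration (Theorem~\ref{thm:words}).
\item For every $G$ and $s$ there is $\epsilon>0$ with this property. Choose
$s$ random relators of length $\ell$ in $m$ generators, where
$m(\log m)^3\le \ell\le e^{\epsilon m}$. With probability tending to $1$ as
$m\to\infty$, the map $R$ is a $\lfloor\epsilon m\rfloor$-quasifibration
(Theorem~\ref{thm:random}).
\item In both cases $\Hom(\Gamma,G)$ therefore has the components, homotopy
groups and equivariant cohomology given by the mapping space, in the stated
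range (Lemma~\ref{lem:hom}).
\item There is a nontrivial word $w$ with this property. If the relator of
$\Gamma_k$ is a product of $k\ge2$ disjoint copies of $w$, and $n$ is prime,
then $\Hom(\Gamma_k,\SU(2n))$ has at least $\lfloor n/(63k)\rfloor$ components
(Theorem~\ref{thm:example}).
\end{enumerate}

When the $w_i$ are commutators, (1) is the theorem for surfaces of genus~$k$.
For general words, as far as we know, even the connectedness of the fibres in
(1) and (2) is new. The linear rate in (1) is the best possible, and (4) shows
that $k_0$ must depend on $G$, in contrast with \cite{AGL}. We do not make
$k_0$ or $\epsilon$ explicit, and we do not compute the cohomology outside the
stated range.

Besides standard topology, the proof of (1) uses some real analytic geometry
and two theorems on products of conjugacy classes, which are stated in
\S\ref{ss:classes}. The proof of (2) uses finite-dimensional Morse theory and
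second moments of martingales. The proof of (4) is a calculation with matrices.

In \S\ref{products} we show that a long product of maps with connected fibres
has the expected cohomology. In \S\ref{connected} we prove that sufficiently
long products of words have connected fibres, and in \S\ref{homotopy} we treat
the fundamental group and deduce~(1). In \S\ref{hessian} we give a criterion in
terms of the Hessian of a word map, which \S\ref{random} verifies for random
relators. The example (4) is in \S\ref{example}.

Notational note: $[g,h]:=ghg^{-1}h^{-1}$. A map is $d$-connected if it induces
bijections on $\pi_j$ for $j<d$ and a surjection for $j=d$, at all base points;
for $d=-1$ this is no condition. The Lie algebra $\g$ has a fixed invariant
inner product. The operator, Hilbert--Schmidt and trace norms are written
$\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$.

\section{Products of maps to $G$}\label{products}

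\subsection{Preliminaries}

For $f:X\to G$ and $c\in G$, let $P_cG$ be the space of paths starting at $c$,
and set
$$\Phi_c(f):=\{(x,\gamma)\in X\times P_cG\mid \gamma(1)=f(x)\}.$$
This is the homotopy fibre. It contains $f^{-1}(c)$ as the set where $\gamma$
is constant. Given $f':X'\to G$, set $(f*f')(x,x'):=f(x)f'(x')$.

\begin{lemma}\label{lem:reduce}
If the map $R$ of a presentation is a $d$-quasifibration for each simple factor
of the universal cover $\tilde G$, then it is one for $G$.
\end{lemma}

\begin{proof}
Fibres and homotopy fibres commute with products, so the map $\tilde R$ for
$\tilde G$ is a $d$-quasifibration. Pulling back along $\tilde G^m\to G^m$
gives a covering of the pair $(\Phi_c(R),R^{-1}(c))$. It is the disjoint union
of the pairs $(\Phi_{\tilde c}(\tilde R),\tilde R^{-1}(\tilde c))$ over the
lifts $\tilde c$ of~$c$.
\end{proof}

\begin{lemma}\label{lem:hom}
Suppose that $R$ is a $d$-quasifibration with $d\ge1$. Then
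$\Hom(\Gamma,G)\to\Map_*(Y,BG)$ is $d$-connected, and
$$\pi_0\Hom(\Gamma,G)\cong H^2(Y;\pi_1G).$$
Suppose also that $G$ is simply connected, with degrees $d_i$, and that all
relators lie in the commutator subgroup. Then for $2\le j<d$,
$$\pi_j\Hom(\Gamma,G)\cong\pi_j(G)^m\oplus\pi_{j+1}(G)^s.$$
In degrees below $d$, the ring $H^*_G(\Hom(\Gamma,G);\QQ)$ is free graded
commutative with Poincar\'e series
$$\prod_i\frac{(1+t^{2d_i-1})^m}{(1-t^{2d_i})(1-t^{2d_i-2})^s}.$$
\end{lemma}

\begin{proof}
The complex $Y$ is the mapping cone of a map $\bigvee^sS^1\to\bigvee^mS^1$.
Mapping into $BG$ identifies $\Phi_1(R)$ with $\Map_*(Y,BG)$, and its Borel
construction with $\Map(Y,BG)$. Bundles over $Y$ are classified by
$H^2(Y;\pi_1G)$. If the relators lie in the commutator subgroup, then the
suspension of $Y$ is homotopy equivalent to
$\bigvee^mS^2\vee\bigvee^sS^3$, which gives the homotopy groups. Rationally
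$BG$ is $\prod_iK(\QQ,2d_i)$, so Thom's theorem gives the cohomology as in
\cite[\S2]{AB}.
\end{proof}

\subsection{Cohomology of the fibres}

The next lemma uses convolution of sheaves, which was applied to the commutator
map in \cite{Vogel}.

\begin{lemma}\label{lem:sheaf}
Let $G$ be simply connected. Let $f_i:X_i\to G$, $1\le i\le n$, be continuous
semialgebraic maps on compact sets, all of whose fibres are nonempty and
connected. Set $f:=f_1*\cdots*f_n$. Then for every $c\in G$,
$$H_q(\Phi_c(f),f^{-1}(c);\ZZ)=0\qquad\text{for }q<n.$$
\end{lemma}

\begin{proof}
Let $\FF$ be a field. For complexes of sheaves of $\FF$-vector spaces on $G$,
let $\mathcal K*\mathcal K'$ be the derived direct image of
$\mathcal K\boxtimes\mathcal K'$ under multiplication. Put
$\mathcal F_i:=Rf_{i*}\FF$. The K\"unneth formula gives
$Rf_*\FF=\mathcal F_1*\cdots*\mathcal F_n$.

By hypothesis, the cone $\mathcal C_i$ of $\FF_G\to\mathcal F_i$ has cohomology
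only in degrees $\ge1$. Direct image is left exact, so
$\mathcal C_1*\cdots*\mathcal C_n$ has cohomology only in degrees $\ge n$.
The fibre of
$$\mathcal F_1*\cdots*\mathcal F_n\to\mathcal C_1*\cdots*\mathcal C_n$$
is an iterated extension of convolutions having $\FF_G$ as a factor. The change
of variables $(g,h)\mapsto(gh,h)$ shows that $\FF_G*\mathcal K$ is the constant
complex with value $R\Gamma(G,\mathcal K)$, and the same holds for
$\mathcal K*\FF_G$. So this fibre has locally constant cohomology sheaves.
Hence $R^qf_*\FF$ is locally constant for $q<n$.

The map $\Phi_c(f)\to P_cG$ is a base change of $f$, and is a proper map of
metrizable, locally contractible spaces. Its direct image sheaves are
therefore constant in degrees $q<n$. Since $P_cG$ is contractible, the Leray
spectral sequence shows that
$H^q(\Phi_c(f);\FF)\to H^q(f^{-1}(c);\FF)$ is an isomorphism for $q<n$. This
holds for every field, and the homology groups involved are finitely generated.
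\end{proof}

\section{Connectedness of the fibres}\label{connected}

In this section $G$ is simple and simply connected.

\begin{definition}
Let $X$ be a compact, connected, simply connected semialgebraic set with a
continuous $G$-action. A continuous semialgebraic map $f:X\to G$ is
\emph{admissible} if it is nonconstant and is equivariant for the conjugation
action on~$G$.
\end{definition}

Since $X$ is connected, an admissible map takes a noncentral value. The group
$G$ contains free groups of every finite rank, so the word map of any
nontrivial word is admissible.

\subsection{Products of conjugacy classes}\label{ss:classes}

Let $\alc$ be the alcove, defined by $0\le\alpha(\lambda)\le1$ for all positive
roots $\alpha$. Its points $\lambda$ parametrize the conjugacy classes
$C_\lambda$. Let $Z\subset\alc$ be the finite set corresponding to the center;
it consists of the points where all roots are integers. Set
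$$\Delta_b:=\{(\lambda_1,\dots,\lambda_b)\in\alc^b\mid
1\in C_{\lambda_1}\cdots C_{\lambda_b}\}.$$

\begin{theorem}[{Alekseev--Malkin--Meinrenken \cite[Theorem 7.2]{AMM}}]
\label{thm:AMM}
Every nonempty fibre of the multiplication map
$C_{\lambda_1}\times\dots\times C_{\lambda_b}\to G$ is connected.
\end{theorem}

\begin{theorem}[{Teleman--Woodward \cite{TW}; see \cite[Theorem 1.1]{BK}}]
\label{thm:TW}
For $b\ge3$, the set $\Delta_b$ is defined in $\alc^b$ by the inequalities
$$\sum_i\omega_P(u_i^{-1}\lambda_i)\le d.$$
Here $P$ is a standard maximal parabolic subgroup of $G_\CC$, with fundamental
weight $\omega_P$, and the $u_i$ are minimal coset representatives such that
the degree $d$ Gromov--Witten invariant of the Schubert varieties
$\overline{Bu_iP/P}$ equals~$1$.
\end{theorem}

We need only the form of these inequalities. For a set $N$ of roots put
$$\tau_N(\lambda):=\sum_{\alpha\in N,\ \alpha>0}(1-\alpha(\lambda))
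-\sum_{\alpha\in N,\ \alpha<0}\alpha(\lambda).$$
Let $N_P$ be the set of roots of the nilradical of $P$. Their sum is
$\iota\,\omega_P$, where $\iota>0$ is the degree of the first Chern class of
$G_\CC/P$. The codimension of $\overline{BuP/P}$ is the number of positive
roots in $uN_P$. If the Gromov--Witten invariant is nonzero, the codimensions
add up to $|N_P|+\iota d$. Thus there are finitely many inequalities, and each
can be written as
\begin{equation}\label{eq:TW}
\sum_{i=1}^b\tau_i(\lambda_i)\ge|N_P|,\qquad \tau_i:=\tau_{u_iN_P}.
\end{equation}
The affine functions $\tau_{uN_P}$ form a finite set $\mathcal T$, which does
not depend on~$b$.

\begin{lemma}\label{lem:tau}
Each $\tau\in\mathcal T$ is nonnegative on $\alc$, and its zeros in $\alc$ lie
in~$Z$.
\end{lemma}

\begin{proof}
Each root contributes a nonnegative amount. If $\tau_{uN_P}(\lambda)=0$, then
every root of $uN_P$ is an integer at $\lambda$. The root spaces for
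$\pm uN_P$ generate a nonzero ideal, which is all of $\g_\CC$. So every root is
an integer at~$\lambda$.
\end{proof}

For $z\in Z$ let $U_z$ be the compact set of unit vectors pointing from $z$
into~$\alc$. If $\tau(z)=0$, the lemma shows that the linear part $\tau'$ is
positive on $U_z$. We may therefore fix $\kappa>0$ and $0<\eta<1$ such that
\begin{equation}\label{eq:kappa}
\tau'(v)\ge\kappa\quad\text{whenever }\tau\in\mathcal T,\ \tau(z)=0
\text{ and }\dist(v,U_z)<\eta.
\end{equation}

\subsection{Moving away from the center}

For an admissible map $f:X\to G$, define $\lambda:X\to\alc$ by
$f(x)\in C_{\lambda(x)}$. This map is continuous and subanalytic, so it is
definable in the o-minimal structure $\mathbb R_{\rm an}$. We use cell
decomposition, curve selection and Hardt triviality from \cite{vdD}.

\begin{lemma}\label{lem:arc}
The following holds for all small $h>0$. Suppose that $z\in Z$ and
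$|\lambda(x)-z|<h$. Then there is a path $x(t)$, starting in the connected
component of $x$ in $\lambda^{-1}(\lambda(x))$, such that
$$\lambda(x(t))=\lambda(x)+tv+o(t),\qquad |v|=1,\qquad \dist(v,U_z)<\eta,$$
and $|\lambda(x(t))-z|>|\lambda(x)-z|$ for small $t>0$.
\end{lemma}

\begin{proof}
Partition $\alc$ into finitely many definable $C^1$ submanifolds $S$, over each
of which $\lambda$ is a trivial bundle. For $\mu\in S\setminus\{z\}$
sufficiently near $z$, some unit vector $v\in T_\mu S$ lies within $\eta$ of
$(\mu-z)/|\mu-z|$. Otherwise curve selection would give a definable arc of
counterexamples ending at $z$. This is impossible, because the tangent and
secant directions of such an arc have the same limit.

If $\mu:=\lambda(x)\ne z$, take a curve in $S$ leaving $\mu$ with this velocity
$v$, and lift it to a path starting at $x$. Since $\eta<1$, the distance from
$z$ increases.

Now suppose that $\lambda(x)=z$. The component of $x$ in $\lambda^{-1}(z)$ is a
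proper closed subset of $X$, so it is not open. As $\lambda^{-1}(z)$ has
finitely many components, this one meets the closure of $\{\lambda\ne z\}$.
Curve selection gives a definable arc from it into $\{\lambda\neq z\}$.
Parametrize the arc so that $|\lambda(x(t))-z|=t$. The definable function
$(\lambda(x(t))-z)/t$ then has a limit $v\in U_z$.
\end{proof}

\begin{theorem}\label{thm:connected}
Let $\mathcal A$ be a finite set of admissible maps. There is $k_1$ such that
for $k\ge k_1$ and $f_1,\dots,f_k\in\mathcal A$, all fibres of $f_1*\cdots*f_k$
are nonempty and connected.
\end{theorem}

\begin{proof}
Choose $h$ so that Lemma~\ref{lem:arc} holds for every member of $\mathcal A$,
and so that the $h$-balls about the points of $Z$ are disjoint. Call $x$
\emph{small} if $\dist(\lambda(x),Z)<h$, and \emph{large} otherwise. Decreasing
$h$, we may assume that every domain has a large point.

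By Lemma~\ref{lem:tau} there is $\delta>0$ such that each $\tau\in\mathcal T$
is at least $\delta$ outside the open $h$-balls about its zeros. Let $C$ bound
the norms of the linear parts $\tau'$. Set
$$n_0:=\dim G/\delta,\qquad n_1:=n_0(1+C/\kappa),$$
and let $k>2(n_0+n_1+1)$.

Let $F$ be the fibre over $c$. Let $D:=G^k\cdot F$, where $G^k$ acts on
$X_1\times\dots\times X_k$ factor by factor. If
$c^{-1}\in C_{\lambda_{k+1}}$, then
$$D=\{x\mid(\lambda(x_1),\dots,\lambda(x_k),\lambda_{k+1})\in\Delta_{k+1}\}.$$
Centralizers in $G$ are connected, so Theorem~\ref{thm:AMM} shows that
$\{g\in G^k\mid gx\in F\}$ is connected for every $x\in D$. Hence each orbit in
$D$ meets $F$ in a connected set. A partition of $F$ into two closed sets would
thus give a partition of $D$. It suffices to show that $D$ is nonempty and
connected.

If an inequality (\ref{eq:TW}) fails or is an equality, then at most $n_0$ of
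its terms are $\ge\delta$. It follows that
\begin{equation}\label{eq:large}
\text{every point with more than $n_0$ large coordinates lies in $D$.}
\end{equation}
In particular $D$ is nonempty.

We claim that each component of $D$ contains a point with at most $n_1$ small
coordinates. The component is compact; choose $x$ in it to maximize
$$\Psi(x):=\sum_i\min\bigl(h,\dist(\lambda(x_i),Z)\bigr).$$
Suppose that $x$ has more than $n_1$ small coordinates. Replace each of them by
the starting point of its path from Lemma~\ref{lem:arc}. This changes neither
$\Psi$ nor the component. Now move all of them along these paths at once.

Consider an inequality (\ref{eq:TW}) that is an equality at $t=0$. With at most
$n_0$ exceptions, a moving coordinate has $\tau_i(\lambda(x_i))<\delta$, so
$\lambda(x_i)$ is within $h$ of a zero of $\tau_i$. By (\ref{eq:kappa}) the
derivative of the left side at $t=0$ is greater than
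$\kappa(n_1-n_0)-Cn_0=0$. Hence the path stays in $D$ for small $t$. But $\Psi$
increases along it, a contradiction. This proves the claim.

Finally write $X_1\times\dots\times X_k=X'\times X''$, with more than $n_0+n_1$
factors in each part. Let $(x',x'')$ and $(y',y'')$ each have at most $n_1$
small coordinates. By (\ref{eq:large}), the connected sets $X'\times\{x''\}$
and $\{y'\}\times X''$ lie in $D$. They intersect, so the two points lie in the
same component.
\end{proof}

\section{Homotopy groups of the fibres}\label{homotopy}

We keep $G$, $\mathcal A$ and $k_1$ as in Theorem~\ref{thm:connected}.

\begin{lemma}\label{lem:pi1}
There is $k_2\ge k_1$ such that every product of at least $k_2$ members of
$\mathcal A$ has simply connected fibres.
\end{lemma}

\begin{proof}
\emph{Step 1: Local sections.}
A product of $k_1$ members is surjective, so by Hardt triviality it has a
continuous section over some nonempty open set. A further $k_1$ factors can be
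used to translate this set. There are finitely many such products. Hence there
is a closed semialgebraic ball $B$ about $1\in G$ over which every product of
$2k_1$ members has a continuous section.

\medskip
\noindent\emph{Step 2: Contracting loops.}
Let $\phi:W\to G$ be a product of $k_1$ members. For $z\in G$ set
$W_z:=\phi^{-1}(zB^{-1})$ and
$$Q_{z,N}:=\{(y,b_0,\dots,b_N)\in W\times B^{N+1}\mid
\phi(y)b_0\cdots b_N=z\}.$$
We claim that for large $N$ the map
$$j:W_z\to Q_{z,N},\qquad j(y):=(y,\phi(y)^{-1}z,1,\dots,1),$$
takes every loop to a null-homotopic loop.

The set $W_z$ is a finite polyhedron, so it suffices to treat one loop
$\alpha$. Since $W$ and $B$ are simply connected, $\alpha$ and
$\phi(\alpha)^{-1}z$ extend to discs $y:D^2\to W$ and $b_0:D^2\to B$. The map
$e:=(\phi(y)b_0)^{-1}z$ equals $1$ on $\partial D^2$. Since $\pi_2G=0$, there
is a homotopy $e_t$ from $1$ to $e$ relative to $\partial D^2$. For large $N$,
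the maps $b_i:=e_{(i-1)/N}^{-1}e_{i/N}$ take values in $B$. Then
$(y,b_0,\dots,b_N)$ is a disc in $Q_{z,N}$ bounding $j\circ\alpha$.

Choose finitely many $z$ such that the sets $zB^{-1}$ cover $G$. Fix $N$ that
works for these $z$ and for all $\phi$, and set $k_2:=2k_1(N+2)$.

\medskip
\noindent\emph{Step 3: Conclusion.}
Write a product of at least $k_2$ members as
$\phi*\phi_0*\dots*\phi_N*\phi'$. Here $\phi$ has $k_1$ factors, $\phi'$ has at
least $k_1$, and each $\phi_i$ has $2k_1$ factors and a section $\sigma_i$
over~$B$. Let $F$ be the fibre over $c$, and let $\pi:F\to W'$ forget the first
$k_1$ coordinates. By Theorem~\ref{thm:connected}, $\pi$ has nonempty connected
fibres.

A loop in a fibre of $\pi$ has the form $(\alpha,y')$, where $\phi(\alpha)$ is
a constant $z'$. Take one of the chosen $z$ with $z'\in zB^{-1}$, and take
$y''$ with $\phi'(y'')=z^{-1}c$. The formula
$$(y,b_0,\dots,b_N)\mapsto(y,\sigma_0(b_0),\dots,\sigma_N(b_N),y'')$$
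maps $Q_{z,N}$ into $F$. It carries $j\circ\alpha$ to a null-homotopic loop
$(\alpha,y'_1)$, with $y_1'$ constant. The points $y'$ and $y'_1$ lie in the
same fibre of $\phi_0*\dots*\phi_N*\phi'$, and that fibre is path connected.
So $(\alpha,y')$ is null-homotopic in~$F$.

Thus the universal cover of $F$ is trivial over each fibre of $\pi$. Each fibre
is a neighborhood deformation retract and $\pi$ is proper, so the cover is
trivial over $\pi^{-1}(U)$ for small open sets $U$. Its transition functions
are constant on the connected fibres of $\pi$. It is therefore pulled back from
a covering of $W'$. Since $W'$ is simply connected, so is~$F$.
\end{proof}

\begin{theorem}\label{thm:admissible}
Every product of $k$ members of $\mathcal A$ is a
$(\lfloor k/k_2\rfloor-1)$-quasifibration.
\end{theorem}

\begin{proof}
We may assume $k\ge k_2$. The fibres are simply connected by
Lemma~\ref{lem:pi1}. So are the homotopy fibres, because the domain is simply
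connected and $\pi_1G=\pi_2G=0$. Group the factors into
$\lfloor k/k_2\rfloor$ consecutive blocks, each of length at least $k_1$. Now
apply Theorem~\ref{thm:connected}, Lemma~\ref{lem:sheaf} and the relative
Hurewicz theorem.
\end{proof}

Up to renaming the letters, there are finitely many words of length at
most~$\ell$. Theorem~\ref{thm:admissible} and Lemma~\ref{lem:reduce} therefore
give the following.

\begin{theorem}\label{thm:words}
Let $G$ be compact, connected and semisimple, and let $\ell\ge1$. There is
$k_0=k_0(G,\ell)$ such that, for all nontrivial words $w_1,\dots,w_k$ of length
at most $\ell$ in disjoint sets of letters, the word map of $w_1\cdots w_k$ is
a $(\lfloor k/k_0\rfloor-1)$-quasifibration.
\end{theorem}

\begin{remark}
The range cannot grow faster than linearly. Take $G=\SU(2)$ and words in the
commutator subgroup. The homotopy fibre has rational cohomology in every even
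degree, while the fibre has dimension at most $3k\ell$.
\end{remark}

\section{The Hessian of a word map}\label{hessian}

Let $G$ be compact, connected and semisimple. Number the letters of
$r_1,\dots,r_s$ consecutively, and fix $x\in G^m$. Let $p_i\in G$ be the value
at $x$ of the part of the relator that precedes the $i$th letter. Define
$v_i:\g^m\to\g$ by
\begin{equation}\label{eq:v}
v_iu:=\begin{cases}
\Ad(p_i)u_a&\text{if the $i$th letter is the generator $a$};\\
-\Ad(p_ix_a^{-1})u_a&\text{if it is $a^{-1}$}.
\end{cases}
\end{equation}
Along the curve $x_a(t):=\exp(tu_a)x_a$, the element $r_f(x(t))r_f(x)^{-1}$ is
the ordered product of the $\exp(tv_iu)$ over the letters of $r_f$. It
therefore equals
\begin{equation}\label{eq:BCH}
\exp\Bigl(t\sum_iv_iu+\frac{t^2}2\sum_{j<i}[v_ju,v_iu]+O(t^3)\Bigr).
\end{equation}
For $\xi\in\g^s$ set
$$H_{x,\xi}(u):=\sum_{f=1}^s\ \sum_{j<i\text{ in }r_f}
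\langle\xi_f,[v_ju,v_iu]\rangle.$$
This is a discrete version of the form behind the Goh condition in control
theory \cite{AS}. As in that theory, oscillating variations will give it a
large index.

\begin{lemma}\label{lem:morse}
Suppose that for every $x$ and every $\xi\ne0$, the form $H_{x,\xi}$ is
negative definite on a subspace of dimension $d+1+s\dim G$. Then $R$ is a
$d$-quasifibration.
\end{lemma}

\begin{proof}
We use broken geodesics, as in \cite[\S\S16, 17, 22]{Milnor}. Fix $c\in G^s$,
and let $\rho$ be less than the convexity radius of $G^s$. On
$G^m\times(G^s)^{N-1}$ define
$$E(x,g_1,\dots,g_{N-1}):=\sum_{j=1}^N\dist(g_{j-1},g_j)^2,
\qquad g_0:=c,\quad g_N:=R(x).$$
The function $E$ is real analytic where $E<\rho^2$. Joining consecutive points
by geodesics embeds this region in $\Phi_c(R)$, and identifies $E^{-1}(0)$ with
$R^{-1}(c)$.

Any map $(D^q,\partial D^q)\to(\Phi_c(R),R^{-1}(c))$ is homotopic, relative to
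the boundary, to a family of broken geodesics. Subdividing these makes $E$ as
small as we like. So it suffices to show that the pair
$(\{E\le b\},E^{-1}(0))$ is $d$-connected for every $N$ and every regular value
$0<b<\rho^2$.

At a critical point with $E>0$, all the steps have the same positive length.
So the gradient of $\dist(g_{N-1},\cdot)^2$ at $R(x)$ is nonzero. Let
$\xi\in\g^s$ be its right translate. For $u\in\ker dR_x$, formula
(\ref{eq:BCH}) shows that the second derivative of $E$ along
$(x(t),g_1,\dots,g_{N-1})$ is $H_{x,\xi}(u)$. Hence the Hessian of $E$ has at
least $d+1$ negative eigenvalues.

For small $a>0$, the gradient flow retracts $\{E\le a\}$ onto $E^{-1}(0)$ by
\L ojasiewicz's theorem \cite{Loja}. On $\{a\le E\le b\}$, perturb $E$ slightly
away from the boundary to obtain a Morse function. Its critical points still
have index at least $d+1$. Thus $\{E\le b\}$ is obtained from $\{E\le a\}$, up
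to homotopy, by attaching cells of dimension at least $d+1$.
\end{proof}

\section{Random relators}\label{random}

\begin{theorem}\label{thm:random}
Let $G$ be compact, connected and semisimple, and let $s\ge1$. There is
$\epsilon=\epsilon(G,s)>0$ with the following property. Suppose that
\begin{equation}\label{eq:range}
0<\log\ell\le\epsilon\min\bigl(m,\sqrt{\ell/m}\bigr).
\end{equation}
Let $r_1,\dots,r_s$ have $\ell$ letters each, chosen independently and
uniformly from $a_1^{\pm1},\dots,a_m^{\pm1}$. Then $R$ is a
$\lfloor\epsilon m\rfloor$-quasifibration with probability at least
$1-\ell^{-3sm}$.
\end{theorem}

In this section $c$ and $C$ denote positive constants depending only on $G$
and~$s$. We shall choose a large constant $\Theta$, then small constants
$\delta$ and $\gamma$, and finally $\epsilon$. For small $\epsilon$, condition
(\ref{eq:range}) forces $m$ and $\ell/m$ to be large. Set
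$$K:=\lfloor\delta m\rfloor,\qquad L:=\ell/K,\qquad
p:=\lfloor K/\Theta\rfloor.$$

For $|\xi|=1$, the form $H_{x,\xi}$ is $C\ell^3$-Lipschitz in $(x,\xi)$, where
$G^m$ has the maximum metric. So there is a set of at most $\ell^{C_1m}$ pairs
$(x,\xi)$, independent of the relators, whose forms approximate every
$H_{x,\xi}$ to within $1/2$ in operator norm. Here $C_1$ depends only on $G$
and~$s$. Put $T:=(C_1+3s)m\log\ell$.

Fix one of these pairs. Call the relators \emph{good} if
$H_{x,\xi}(u)\le-|u|^2$ on some subspace of dimension $p$. We shall prove that
\begin{equation}\label{eq:goal}
\text{the relators are good with probability at least }1-e^{-T}.
\end{equation}
A union bound and Lemma~\ref{lem:morse} then give the theorem, because
$p-1-s\dim G\ge\epsilon m$ when $\epsilon$ is small.

\subsection{Blocks}

Given the preceding letters, the mean of $v_i$ is $\Ad(p_i)\beta$, where
$$\beta u:=\frac1{2m}\sum_a\bigl(1-\Ad(x_a^{-1})\bigr)u_a.$$
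Let $\Pi$ be the orthogonal projection onto $\ker\beta$, which has codimension
at most $\dim G$. Then $\bar v_i:=v_i\Pi$ has conditional mean zero. Also
$v_iv_i^*=1$, and the conditional mean of $|v_iu|^2$ is $|u|^2/m$.

Cut each relator into $K$ consecutive blocks $I$, with lengths within $1$
of~$L$. Put $J_i:=\ad\xi_f$ when the $i$th letter belongs to $r_f$. Define
$S:\g^m\to\g^{sK}$ and $B:\g^m\to\g^m$ by
$$(Su)_I:=\sum_{i\in I}\bar v_iu,\qquad
B:=\sum_I\ \sum_{j<i\text{ in }I}\bar v_i^*J_i\bar v_j.$$
For $u\in\ker\beta$ we have
$$H_{x,\xi}(u)=\Omega(Su)+\langle Bu,u\rangle,\qquad
\Omega(y):=\sum_f\ \sum_{I<I'\text{ in }r_f}\langle\xi_f,[y_I,y_{I'}]\rangle.$$

Write $\cN(A,t)$ for the number of singular values of $A$ greater than $t$. It
is at most each of $\rank A$, $\|A\|_1/t$ and $\|A\|_2^2/t^2$. It also
satisfies $\cN(A+A',t+t')\le\cN(A,t)+\cN(A',t')$. Let $n_S$ be the number of
eigenvalues of $SS^*$ below $L/16$, and let $n_B:=\cN(B,\Theta^{2/3}L)$.

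\begin{lemma}\label{lem:blocks}
Let $\Theta$ be large. If $n_S\le p/2$ and $n_B\le p/2$, then the relators are
good.
\end{lemma}

\begin{proof}
Since $\g$ is semisimple and $|\xi|=1$, there are an index $f$ and orthonormal
vectors $e,e'\in\g$ with $b:=\langle\xi_f,[e,e']\rangle\ge c$. Identify their
span with $\CC$, so that $\langle\xi_f,[y,y']\rangle=b\,{\rm Im}(\bar yy')$.
Number the blocks of $r_f$ from $0$ to $K-1$. Consider the vectors supported on
these blocks and given by
$$y_I=\sum_{j=1}^pz_j\exp(-2\pi\sqrt{-1}\,jI/K),\qquad z_j\in\CC.$$
They form a real subspace of dimension $2p$. Summing the geometric series gives
$$\Omega(y)=-\frac{bK}2\sum_{j=1}^p\cot(\pi j/K)|z_j|^2\le-c\,\Theta|y|^2.$$

Intersect this subspace with the sum of the eigenspaces of $SS^*$ for
eigenvalues $\ge L/16$. For $y$ in the intersection, $u:=S^*(SS^*)^{-1}y$ lies
in $\ker\beta$ and satisfies $Su=y$ and $|y|^2\ge L|u|^2/16$. These vectors $u$
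form a space of dimension at least $3p/2$. On a subspace of dimension at least
$p$ we also have $|Bu|\le\Theta^{2/3}L|u|$. There
$$H_{x,\xi}(u)\le\bigl(-c\,\Theta/16+\Theta^{2/3}\bigr)L|u|^2\le-|u|^2.\qedhere$$
\end{proof}

\subsection{Conditioning}

Suppose that (\ref{eq:goal}) fails. From now on we condition on the event that
the relators are not good, which has probability greater than $e^{-T}$. Write
$\EE$ for expectation under this new measure, and $\EE_i$ for its conditional
expectation given the letters before the $i$th. As in Marton's proof of
concentration inequalities \cite{Marton}, relative entropy limits the effect of
the conditioning. Put $V:=\gamma K\sqrt L$.

\begin{lemma}\label{lem:entropy}
For small $\epsilon$ we can write $\bar v_i=g_i+e_i$, where $g_i$ depends only
on the first $i$ letters, and
$$\|g_i\|\le2,\qquad \EE_ig_i=0,\qquad \EE_i|g_iu|^2\le2|u|^2/m,$$
$$\EE\sum_i\|e_i\|\le V,\qquad
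\EE\sum_i\|g_ig_i^*-1\|\le C(V+\ell/m).$$
\end{lemma}

\begin{proof}
Write $\Av$ for the uniform average over the $i$th letter. Let $\rho_i$ be the
density of the conditional law of this letter, so that
$\EE_i(\cdot)=\Av(\rho_i\,\cdot)$. Set $\psi(\rho):=\rho\log\rho-\rho+1$ and
$h_i:=\Av\psi(\rho_i)$. The chain rule for relative entropy gives
$\EE\sum_ih_i\le T$. We have $\psi(\rho)\ge c(\rho-1)^2$ for $\rho\le2$, and
$\psi(\rho)\ge c\rho$ for $\rho>2$.

Let $\chi_i$ be the indicator of $\rho_i\le2$, and put
$g_i:=\chi_i\bar v_i-\EE_i(\chi_i\bar v_i)$. The first three properties follow
at once. Since $\Av\bar v_i=0$,
$$\EE_i(\chi_i\bar v_i)=\Av\bigl(\chi_i(\rho_i-1)\bar v_i\bigr)
-\Av\bigl((1-\chi_i)\bar v_i\bigr).$$
By Cauchy--Schwarz the first term has norm at most $C\sqrt{h_i/m}$. The second
has norm at most $Ch_i$, and also $\EE_i(1-\chi_i)\le Ch_i$. Using
(\ref{eq:range}) we obtain
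$$\EE\sum_i\|e_i\|\le C\bigl(\sqrt{\ell T/m}+T\bigr)
\le C\sqrt{\epsilon m\ell}.$$
For small $\epsilon$ the right side is at most $V=\gamma\sqrt{K\ell}$, and
likewise $T\le V$.

Finally, $\|g_ig_i^*-1\|\le C\|e_i\|+\|v_i(1-\Pi)\|_2^2$. Since $1-\Pi$ has
rank at most $\dim G$, we have $\EE_i\|v_i(1-\Pi)\|_2^2\le C/m+Ch_i$. Summing
over $i$ gives the last estimate.
\end{proof}

In the next two proofs we use that all three norms are comparable for maps of
rank at most $\dim G$.

\begin{lemma}\label{lem:nS}
$\EE\,n_S\le C(\gamma+\delta)K$.
\end{lemma}

\begin{proof}
Write $S=S'+S''$, formed from the $g_i$ and the $e_i$ respectively. Then
$\EE\|S''\|_1\le CV$. Expand $S'S'^*=D+D_1+D_2$, where $D$ is block diagonal
with entries $|I|$, $D_1$ is block diagonal with entries
$\sum_{i\in I}(g_ig_i^*-1)$, and $D_2$ collects the terms $g_jg_i^*$ with
$j\ne i$. Lemma~\ref{lem:entropy} gives $\EE\|D_1\|_1\le C(V+\ell/m)$.

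Let $S'_{<i}$ be the part of $S'$ coming from the letters before the $i$th. It
is a martingale, so $\EE\|S'_{<i}\|_2^2\le C\ell$. The part of $D_2$ with $j<i$
is a sum of martingale differences of norm $\|S'_{<i}g_i^*\|_2$, and
$$\EE_i\|S'_{<i}g_i^*\|_2^2\le2\|S'_{<i}\|_2^2/m.$$
The rest of $D_2$ is the adjoint of this part. Hence
$\EE\|D_2\|_2^2\le C\ell^2/m$.

Since $D\ge3L/4$, we have
$$n_S\le\cN(D_1,L/4)+\cN(D_2,L/4)+\cN(S'',\sqrt L/4).$$
The expectation of the right side is at most
$$C\bigl(V/L+K/m+K^2/m+V/\sqrt L\bigr)\le C(\gamma+\delta)K.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:nB}
$\EE\,n_B\le C(\Theta^{-4/3}+\gamma^{1/2})K$.
\end{lemma}

\begin{proof}
Put $A:=\sqrt{L/\gamma}$. Within each block define running sums $M_i$ as
follows. At the first letter, $M_i:=0$. If $\|M_i+\bar v_i\|\le A$, set
$M_{i+1}:=M_i+\bar v_i$. Otherwise set $M_{i+1}:=0$, and call $i$ a
\emph{reset}. Thus $M_i$ depends only on the letters before the $i$th, and
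$\|M_i\|\le A$. We have $B=B_1+B_2+B_3$, where
$$B_1:=\sum_ig_i^*J_iM_i,\qquad B_2:=\sum_ie_i^*J_iM_i,$$
$$B_3:=\sum_{j\text{ a reset}}
\Bigl(\ \sum_{i>j\text{ in the block of }j}\bar v_i\Bigr)^*J_j(M_j+\bar v_j).$$

Write $M_i=M_i'+M_i''$, formed from the $g_j$ and the $e_j$ with the same
resets. Then
$$\EE\|M_i'+g_i\|_2^2\le\EE\|M_i'\|_2^2+C.$$
Summing along each block shows that $\EE\|M_i'\|_2^2\le CL$. It also shows that
the sum of $\|M_j'+g_j\|_2^2$ over all resets has expectation at most $C\ell$.
At a reset, either $\|M'_j+g_j\|$ or $\|M''_j+e_j\|$ exceeds $A/2$. Each reset
contributes at most $\dim G$ to the rank of $B_3$, so
$$\EE\rank B_3\le C(\ell/A^2+V/A)\le C\gamma K.$$
Next, $\EE\|B_2\|_1\le CAV=C\gamma^{1/2}KL$.

Considering which of $\|M_i'\|$ and $\|M_i''\|$ is larger gives
$$\|M_i\|^2\le4\|M_i'\|^2+2A\|M_i''\|.$$
Also $\sum_i\|M_i''\|\le2L\sum_i\|e_i\|$. As $B_1$ is a sum of martingale
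differences,
$$\EE\|B_1\|_2^2\le C\,\EE\sum_i\|M_i\|^2\le C(\ell L+ALV)\le CKL^2.$$
The lemma now follows from
$$n_B\le\cN(B_1,\Theta^{2/3}L/2)+\cN(B_2,\Theta^{2/3}L/2)+\rank B_3.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Choose $\Theta$ large and then $\delta,\gamma$ small, so that the bounds in
Lemmas~\ref{lem:nS} and~\ref{lem:nB} are both at most $K/(16\Theta)$. For small
$\epsilon$ this is at most $p/8$. By Markov's inequality, $n_S\le p/2$ and
$n_B\le p/2$ hold together with conditional probability at least $1/2$. In that
case the relators are good, by Lemma~\ref{lem:blocks}. But we conditioned on
their not being good. This contradiction proves (\ref{eq:goal}), and with it
the theorem.
\end{proof}

\begin{corollary}
Let $\ell$ be even. If the relators are conditioned to lie in the commutator
subgroup, the conclusion of Theorem~\ref{thm:random} holds with probability at
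least $1-\ell^{-sm}$.
\end{corollary}

\begin{proof}
After an even number of steps, the origin is a most likely position for the
simple random walk on $\ZZ^m$. So the event on which we condition has
probability at least $(2\ell+1)^{-sm}\ge\ell^{-2sm}$.
\end{proof}

\section{An example in large rank}\label{example}

Let $n$ be prime and let $G=\SU(2n)$. We write matrices in blocks with respect
to $\CC^n\oplus\CC^n$. The example is built from the almost commuting unitaries
of Voiculescu \cite{Voiculescu}, and uses the integrality of the winding number
of Kazhdan \cite{Kazhdan} and Exel--Loring \cite{EL}.

\subsection{The word}

The matrices
$$p_0:=\begin{pmatrix}e^{\pi i/4}&0\\0&e^{-\pi i/4}\end{pmatrix},\qquad
q_0:=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix}$$
generate the binary octahedral group, which is finite. Take four letters
$p,q,a,b$, and put $z:=[a,b]$. Let $\mathcal R_0$ consist of a finite set of
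defining relators for this group in the letters $p,q$, together with
$$[a,p],\quad[b,p],\quad[z,a],\quad[z,b],\quad
[u,q^2u'q^{-2}]\ \text{ for }u,u'\in\{a,b\}.$$
Let $\mathcal R$ consist of the words $hrh^{-1}$ with $r\in\mathcal R_0$ and
$h\in\{1,q,qa,qb\}$, in any fixed order. Set
$$w_0:=z\,p^2zp^{-2},\qquad
w:=w_0\Bigl(\prod_{r\in\mathcal R}[r,prp^{-1}]\Bigr)^{-M},$$
where $M$ is a large integer that will not depend on~$n$.

Let $\theta\in(2\pi/n)\ZZ$ with $0<|\theta|\le1/10$. Call $x\in G^4$
\emph{standard} if it satisfies the relators $\mathcal R_0$ and has $p=p_0$,
$q=q_0$ and $z=e^{i\theta}\oplus1$. Let $K_\theta$ be the compact set of
conjugates of standard points. At a standard point $w=e^{2i\theta}\oplus1$.

There are clock and shift matrices $U,V\in\SU(n)$ with $[U,V]=e^{i\theta}$.
Taking $a=U\oplus1$ and $b=V\oplus1$ shows that $K_\theta$ is nonempty. At any
standard point we have $a=U\oplus U'$ and $b=V\oplus V'$ with
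$[U,V]=e^{i\theta}$. Taking determinants on an invariant subspace shows that
$U$ and $V$ act irreducibly. The last family of relators then forces $U'$ and
$V'$ to be scalars.

\begin{lemma}\label{lem:open}
The set $K_\theta$ is open in the set of solutions of $\mathcal R_0$.
\end{lemma}

\begin{proof}
Representations of a finite group are locally rigid. So a solution near a
standard point may be conjugated slightly to have $p=p_0$ and $q=q_0$. Then $z$
is block diagonal. Each eigenspace of $z$ is preserved by $a$ and $b$, so $z$
has determinant $1$ on it. The eigenvalues of $z$ therefore lie in a fixed
finite set, and $z=e^{i\theta}\oplus1$.
\end{proof}

\subsection{Eigenvalues}

For a unitary matrix $g$ with $\|\log g\|<1$, let $\sigma(g)$ be the sum of the
$n$ largest eigenvalues of $-i\log g$. Ky Fan's principle says that this is the
maximum trace of a compression of $-i\log g$ to an $n$-dimensional subspace.

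\begin{lemma}\label{lem:subadd}
If $\sum_j\|\log g_j\|<1$, then $\sigma(g_1\cdots g_k)\le\sum_j\sigma(g_j)$.
\end{lemma}

\begin{proof}
Let $A$ be Hermitian. By Rellich's theorem, the path $ge^{itA}$ has analytic
orthonormal eigenvectors $e_j(t)$, with eigenvalues $e^{i\theta_j(t)}$.
Differentiation gives $\theta_j'=\langle Ae_j,e_j\rangle$. So
$|\theta_j'|\le\|A\|$, and the sum of any $n$ of the $\theta_j'$ is at most
$\sigma(e^{iA})$. Integrate over $[0,1]$ and use induction on~$k$.
\end{proof}

\begin{lemma}\label{lem:peak}
There is $M$, independent of $n$ and $\theta$, such that on a neighborhood
of~$K_\theta$,
$$\sigma(w(x))\le2n\theta\ \text{ if }\theta>0,\qquad
\sigma(w(x)^{-1})\ge2n|\theta|\ \text{ if }\theta<0,$$
with equality only for $x\in K_\theta$.
\end{lemma}

\begin{proof}
Let $x$ be near a standard point $x_0$. After a small conjugation we may assume
that $p$ is block diagonal. In this proof $C$ is an absolute constant. The
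symbols $O$ and $o$ refer to $x\to x_0$, and may depend on $n$, $x_0$ and~$M$.
Set
$$Y_r:=\log r(x),\qquad \nu^2:=\sum_{r\in\mathcal R}\|(Y_r)_{12}\|_2^2.$$

\noindent\emph{Step 1: $Y_r=O(\nu)$ for all $r\in\mathcal R$.}
Suppose that $Y$ is traceless and skew-Hermitian, and that
$h(x_0)Yh(x_0)^{-1}$ is block diagonal for $h=1,q,qa,qb$. The first two
conditions give $Y=Y_1\oplus Y_1$. The other two say that $Y_1$ commutes with
$U$ and $V$. Hence $Y=0$. So the linear map taking $Y$ to these four
off-diagonal blocks is injective at $x_0$, and is bounded below near $x_0$.
Apply this to $Y_r$ for $r\in\mathcal R_0$. In particular, by
Lemma~\ref{lem:open}, $\nu=0$ implies $x\in K_\theta$.

\medskip
\noindent\emph{Step 2: The factor $w_0$.}
Write $a=e^Aa'$ and $b=e^Bb'$, where $A,B$ are small and off-diagonal and
$a',b'$ are block diagonal. The block $(Y_{[a,p]})_{12}$ vanishes when $A=0$.
Its derivative in $A$ at $x_0$ is $(1-i)A_{12}$. The same holds for $B$, so
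$$\beta:=\|A\|_2+\|B\|_2\le C\nu.$$

Let $W(t)$ be the value of $w_0$ with $tA,tB$ in place of $A,B$. Put
$\Lambda(t):=-i\log W(t)$. For $0\le t\le1$ we have
$$\|W-1\|\le1/2,\qquad\|\dot W\|_2\le C\beta,\qquad\|\ddot W\|_1\le C\beta^2.$$
The power series of the logarithm then gives $\|\ddot\Lambda\|_1\le C\beta^2$.
Conjugation by $1\oplus(-1)$ takes $\Lambda(t)$ to $\Lambda(-t)$, so
$\Lambda_{11}$ is even in $t$ and $\Lambda_{12}$ is odd.

The block $W(0)_{11}$ is a product of commutators, so
$\tr\Lambda_{11}(0)\in2\pi\ZZ$. By continuity it equals $2n\theta$. Therefore
$$\tr\Lambda_{11}(1)\le2n\theta+C\nu^2.$$

At $x_0$, the derivative of $z$ in the direction $(A,B)$ is $Xz$, where $X$ is
off-diagonal and $\|X\|_2\le2\beta$. Since $p_0^2Xp_0^{-2}=-X$, the derivative
of $w_0$ is $(Xz-zX)z$. Its Hilbert--Schmidt norm is at most $2|\theta|\beta$.
The block $\Lambda_{12}(1)$ depends smoothly on $x$ and vanishes when $A=B=0$.
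As $\theta\ne0$, it follows that near $x_0$,
$$\|\Lambda_{12}(1)\|_2\le C|\theta|\nu.$$

\medskip
\noindent\emph{Step 3: The remaining factors.}
For skew-Hermitian $Y$, a direct calculation gives
$$-i\tr\,(Yp_0Yp_0^{-1}-p_0Yp_0^{-1}Y)_{11}=2\|Y_{12}\|_2^2.$$
By Step 1 we therefore have $w(x)=w_0(x)e^{E}$, where $E=O(\nu^2)$ and
$-i\tr E_{11}=-2M\nu^2+o(\nu^2)$. The derivative at $0$ of
$E\mapsto\log(w_0(x_0)e^E)$ preserves each of the four blocks, and is the
identity on the diagonal ones. Hence $N:=-i\log w(x)$ satisfies
\begin{equation}\label{eq:N}
\tr N_{11}\le2n\theta-(2M-C)\nu^2,\qquad\|N_{12}\|_2\le C|\theta|\nu
\end{equation}
near $x_0$.

\medskip
\noindent\emph{Step 4: Conclusion.}
If $\theta<0$, Ky Fan's principle gives
$$\sigma(w(x)^{-1})\ge-\tr N_{11}\ge2n|\theta|+(2M-C)\nu^2.$$
If $\theta>0$, then $N_{11}\ge3\theta/2$ and $N_{22}\le\theta/2$ near $x_0$.
We also have the operator inequality
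$$N\le(N_{11}+\theta^{-1}N_{12}N_{12}^*)\oplus(N_{22}+\theta).$$
The $n$ largest eigenvalues on the right are those of the first block. By
(\ref{eq:N}),
$$\sigma(w(x))\le\tr N_{11}+\theta^{-1}\|N_{12}\|_2^2
\le2n\theta-(2M-C)\nu^2.$$
Choose $M$ with $2M>C$ in both cases. Equality then forces $\nu=0$, and Step~1
applies.
\end{proof}

\begin{theorem}\label{thm:example}
Let $w$ be the word above, with $M$ as in Lemma~\ref{lem:peak}. For $k\ge2$,
let $\Gamma_k$ be the group with $4k$ generators whose relator is the product
of $k$ copies of $w$ in disjoint sets of letters. For every prime $n$, the
space $\Hom(\Gamma_k,\SU(2n))$ has at least $\lfloor n/(63k)\rfloor$ connected
components.
\end{theorem}

\begin{proof}
Let $\theta:=2\pi j/n$, where $j$ is an integer with $1\le j\le n/(63k)$. Then
$(k-1)\theta\le1/10$. Set
$$F_j:=\Hom(\Gamma_k,G)\cap\bigl(K_{-(k-1)\theta}\times K_\theta^{k-1}\bigr).$$
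The sets $F_j$ are compact and pairwise disjoint. They are nonempty, since any
tuple of standard points satisfies the relation.

Let $(x_1,\dots,x_k)\in\Hom(\Gamma_k,G)$ be near $F_j$. Then
$w(x_1)^{-1}=w(x_2)\cdots w(x_k)$, and Lemmas~\ref{lem:subadd}
and~\ref{lem:peak} give
$$2n(k-1)\theta\le\sigma(w(x_1)^{-1})\le\sum_{i=2}^k\sigma(w(x_i))
\le2n(k-1)\theta.$$
Equality holds throughout, so $(x_1,\dots,x_k)\in F_j$. Thus each $F_j$ is open
as well as closed.
\end{proof}

The homotopy fibre is connected, because $\SU(2n)$ is simply connected. So for
this word the constant $k_0$ of Theorem~\ref{thm:words} grows at least linearly
with the prime~$n$.

\end{document}
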